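\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Set[2]{\left\{{#1}:\,{#2}\right\}}
\newcommand\Setx[1]{\left\{{#1}\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{\mathbb{P}^{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathsf K}
\DeclareMathOperator{\conv}{conv}

\title{\textbf{Schrijver graphs, polytopes\\
  and projective quadrangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kaiser and Stehl\'{\i}k proved, by a recursive construction, that
  for $k\geq 1$ and $n>2k$ some $(n-2k+2)$-chromatic spanning subgraph
  of the Schrijver graph $SG(n,k)$ quadrangulates the projective space
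  $\proj{n-2k}$. We give a short proof with no induction on $n$ or
  $k$. A single formula assigns a pair of antipodal points to each
  vertex of $SG(n,k)$. Every symmetric triangulation of the boundary
  of their convex hull that uses no new vertices yields a
  quadrangulation as required.
\end{abstract}


\section{Introduction}
\label{sec:intro}

Let $k\geq 1$ and $n>2k$ be integers, let $C_n$ be the cycle with
vertices $[n]=\Setx{1,\dots,n}$ in their natural order, and let
$V(n,k)$ be the family of independent $k$-sets of $C_n$. The
\emph{Schrijver graph} $SG(n,k)$ has vertex set $V(n,k)$, two sets
being adjacent when they are disjoint. Schrijver~\cite{Sch78} showed
that it is $(n-2k+2)$-chromatic, which sharpens Lov\'asz's theorem on
Kneser graphs~\cite{Lov78}.

Kaiser and Stehl\'{\i}k~\cite{KS15} introduced quadrangulations of
spaces of any dimension. Suppose that a generalised simplicial complex
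triangulates a space $X$. A spanning subgraph $G$ of its $1$-skeleton
is a \emph{quadrangulation} of $X$ if, in every maximal simplex, the
edges that belong to $G$ form a complete bipartite graph on the
vertices of the simplex, with both parts nonempty. They conjectured
the following theorem in~\cite{KS15} and proved it in~\cite{KS17}.

\begin{theorem}[Kaiser and Stehl\'{\i}k]\label{t:main}
  Let $k\geq 1$ and $n>2k$. Some spanning subgraph $G$ of $SG(n,k)$
  embeds as a quadrangulation in the real projective space
  $\proj{n-2k}$ and satisfies $\chi(G)=n-2k+2$.
\end{theorem}

The proof in~\cite{KS17}, the only one we know of, builds a
triangulated sphere by a recursion in both $n$ and $k$. A smaller
sphere is thickened by cloning vertices and contracting edges, the
inner boundary of the result is identified with another sphere of the
family, and the hole is filled with a relabelled ball. The same
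authors later described an edge-critical spanning subgraph $XG(n,k)$
of $SG(n,k)$ and announced that it too is a projective
quadrangulation, deferring the proof to a further paper~\cite{KS22}.

In the proof given here, the sphere is the boundary of a convex
polytope, so its topology needs no verification. We start from the
vectors $(-1)^i(1,i,\dots,i^{n-2k})$, which are familiar from
Schrijver's refinement of B\'ar\'any's proof~\cite{Bar78} of
Lov\'asz's theorem; see Ziegler~\cite{Zie02}
and~\cite[Section~3.5]{Mat03}. Schultz~\cite{Sch11} used these vectors
to map a sphere equivariantly to the box complex of $SG(n,k)$. For
Theorem~\ref{t:main} a map is not enough, as each set in $V(n,k)$ has
to label exactly one antipodal pair of vertices. The new step is to
take signed sums of the vectors as these vertices, after scaling the
$i$-th vector by $\eps^i$. The scaling is borrowed from the
lexicographic perturbation method of linear programming.

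Sections~\ref{sec:top} and~\ref{sec:combin} recall some known facts on
triangulations and on signs of polynomials. The polytope is defined
and Theorem~\ref{t:main} is proved in Section~\ref{sec:construction}.
Section~\ref{sec:conclusion} contains a remark and two questions.
Throughout, we write
\begin{equation*}
  d=n-2k\geq 1.
\end{equation*}


\section{Topological preliminaries}
\label{sec:top}

In a \emph{generalised simplicial complex}, simplices are embedded and
glued along faces as usual, but different simplices may have the same
vertex set (see~\cite[Section~2]{KS15}). Its $1$-skeleton may thus
have parallel edges, and the definition of a quadrangulation concerns
the edges of the simplex itself. (This convention is already needed
for $k=1$, where the graph in Theorem~\ref{t:main} is $K_n$.)

We use the Borsuk--Ulam theorem in the following
form~\cite[Section~2.1]{Mat03}: every continuous map
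$h:\,S^d\to\RR^d$ that is \emph{odd}, meaning $h(-y)=-h(y)$, has a
zero.

Let $P\subseteq\RR^{d+1}$ be a $(d+1)$-dimensional convex polytope
with $P=-P$. The origin is an interior point of $P$. Hence radial
projection is an odd homeomorphism from $\partial P$ to $S^d$, and no
proper face of $P$ contains two antipodal points. A triangulation of
$\partial P$ is \emph{symmetric} if it contains $-\sigma$ with each
simplex $\sigma$.

\begin{lemma}\label{l:pull}
  The boundary of $P$ has a symmetric triangulation whose vertices are
  those of $P$ and whose simplices each lie in a facet of $P$.
\end{lemma}
\begin{proof}
  Order the vertices so that antipodal ones are consecutive, and let
  $u(F)$ be the first vertex of a face $F$. Take the usual pulling
  triangulation~\cite[Section~4.3]{DRS10}: in order of increasing
  dimension, each proper face $F$ is triangulated by coning from
  $u(F)$ over those of its faces that avoid $u(F)$. As $F$ contains no
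  antipodal pair, we have $u(-F)=-u(F)$, so the result is symmetric.
\end{proof}


\section{Combinatorial preliminaries}
\label{sec:combin}

We identify a vector $p=(p_0,\dots,p_d)\in\RR^{d+1}$ with the
polynomial $p(t)=p_0+p_1t+\dots+p_dt^d$, and put
\begin{equation*}
  X^+(p)=\Set{i\in[n]}{(-1)^ip(i)>0},\qquad X^-(p)=X^+(-p).
\end{equation*}
Both parts of the next lemma are known (see~\cite[Sections~3
and~5]{Sch11}); the first is essentially Schrijver's version of Gale's
lemma.

\begin{lemma}\label{l:signs}
  The following hold:
  \begin{enumerate}[label=(\roman*)]
  \item For every $p\neq 0$, there are $i_1<\dots<i_{2k}$ that belong
    alternately to $X^+(p)$ and $X^-(p)$, starting with one or the
    other.
  \item For every $A\in V(n,k)$, there is $p$ with $X^+(p)=A$ and
    $X^-(p)=[n]\sm A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If a real sequence $y_1,\dots,y_n$ has $m$ sign changes, zeros being
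  ignored, then some polynomial of degree $m$ has the sign of $y_i$ at
  every $i$ with $y_i\neq 0$: put one root at each sign change.

  (i) Otherwise the sequence $(-1)^ip(i)$ has at most $2k-2$ sign
  changes. Let $q$ be a polynomial of degree at most $2k-2$ that
  matches its signs. As $p$ cannot vanish on all of $[n]$,
  \begin{equation*}
    \sum_{i=1}^n\binom{n-1}{i-1}(-1)^ip(i)q(i)>0.
  \end{equation*}
  But up to sign, the sum is an $(n-1)$-th finite difference of $pq$,
  which is zero since $\deg(pq)\leq n-2$.

  (ii) The signs prescribed for $p(i)$ and $p(i+1)$ differ precisely
  when neither $i$ nor $i+1$ is in $A$. This happens at most $d$
  times, because $A$ covers $2k$ of the $n$ edges of $C_n$.
\end{proof}


\section{Constructing the embedding}
\label{sec:construction}

As in~\cite{KS17}, the quadrangulation will be the quotient of a
triangulated sphere with black and white vertices.

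\begin{theorem}\label{t:emb}
  There are a $(d+1)$-dimensional polytope $P=-P$ in $\RR^{d+1}$ and a
  symmetric triangulation $\KK$ of $\partial P$ such that:
  \begin{enumerate}[label=(\roman*)]
  \item The vertices of $\KK$ are pairwise distinct points $v_A$
    (called \emph{black}) and $-v_A$ (called \emph{white}), where $A$
    ranges over $V(n,k)$.
  \item If $v_A$ and $-v_B$ are adjacent in $\KK$, then
    $A\cap B=\emptyset$.
  \item Every maximal simplex of $\KK$ has a black and a white vertex.
  \end{enumerate}
\end{theorem}

For $A\in V(n,k)$, let $s_A\in\RR^n$ have coordinates $s_A(i)=1$ for
$i\in A$ and $s_A(i)=-1$ for $i\notin A$. Given $\eps>0$, define
\begin{equation*}
  v_A=\sum_{i=1}^n s_A(i)\,(-\eps)^i\,(1,i,i^2,\dots,i^d),
  \qquad
  P=\conv\Set{\pm v_A}{A\in V(n,k)}.
\end{equation*}
Thus, for $p\in\RR^{d+1}$,
\begin{equation}\label{eq:value}
  \ip p{v_A}=\sum_{i=1}^n s_A(i)\,(-\eps)^ip(i).
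\end{equation}
We call $(-\eps)^ip(i)$ the \emph{weight} of $i$. The elements of
positive weight form $X^+(p)$, and those of negative weight form
$X^-(p)$. Let $F(p)$ be the face of $P$ on which $\ip p\cdot$ attains
its maximum.

\begin{lemma}\label{l:faces}
  Let $p\neq 0$ and $A\in V(n,k)$.
  \begin{enumerate}[label=(\roman*)]
  \item If $v_A\in F(p)$, then $A\subseteq X^+(p)$. If $-v_A\in F(p)$,
    then $A\subseteq X^-(p)$.
  \item If $X^+(p)=A$ and $X^-(p)=[n]\sm A$, then $\ip p{v_A}$ is
    greater than $\ip p{v_B}$ for all $B\neq A$, and greater than
    $\ip p{-v_B}$ for all $B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) If $v_A\in F(p)$, then by~\eqref{eq:value}, $A$ has the largest
  total weight among the sets in $V(n,k)$. Suppose that $r\geq 1$ of
  its elements lie outside $X^+(p)$. By Lemma~\ref{l:signs}(i), the
  subgraph of $C_n$ induced on $X^+(p)$ has at least $k$ components,
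  and $A$ meets at most $k-r$ of them. Replace $A\sm X^+(p)$ by one
  element from each of $r$ components that $A$ misses. The result is
  an independent $k$-set of larger weight, a contradiction. For the
  second assertion, apply the first to $-p$.

  (ii) All weights are nonzero and $s_A$ is their sign vector.
  Therefore $s_A$ is the only $s\in\Setx{-1,1}^n$ that maximises
  $\sum_i s(i)(-\eps)^ip(i)$. It differs from $s_B$ for $B\neq A$. It
  also differs from every $-s_B$, which has $n-k>k$ positive
  coordinates.
\end{proof}

\begin{corollary}\label{c:vertices}
  The points $\pm v_A$ are pairwise distinct vertices of $P$, and
  $\dim P=d+1$.
\end{corollary}
\begin{proof}
  The first claim follows from Lemmas~\ref{l:signs}(ii)
  and~\ref{l:faces}(ii) and the symmetry $P=-P$. If $\dim P\leq d$,
  then $F(p)=P$ for some $p\neq 0$. Lemma~\ref{l:faces}(i) then puts
  every $A\in V(n,k)$ inside $X^+(p)\cap X^-(p)=\emptyset$, which is
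  absurd.
\end{proof}

So far $\eps$ has been arbitrary. Its purpose is to rule out
monochromatic maximal simplices.

\begin{lemma}\label{l:mono}
  If $\eps>0$ is small enough, then no facet of $P$ contains $d+1$
  affinely independent vertices of the same colour.
\end{lemma}
\begin{proof}
  Suppose not. By symmetry, and since $V(n,k)$ is finite, there are
  fixed sets $A_0,\dots,A_d$ such that, along a sequence of values
  $\eps\to 0$, the white vertices $-v_{A_0},\dots,-v_{A_d}$ are
  affinely independent and lie in $F(p_\eps)$ for some unit vector
  $p_\eps$. Passing to a subsequence, we may assume that
  $p_\eps\to p\neq 0$.

  Let $L\subseteq\RR^n$ be spanned by the vectors $s_{A_j}-s_{A_0}$,
  $1\leq j\leq d$; it does not depend on $\eps$. A linear map sends
  these vectors to the linearly independent vectors
  $v_{A_j}-v_{A_0}$, so $\dim L=d$. Let $I$ be the set of positions at
  which some vector of $L$ has its first nonzero coordinate. By
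  Gaussian elimination, $|I|=d$.

  Let $i\in I$, and let $z\in L$ have its first nonzero coordinate at
  $i$. Since $z(i)\neq 0$, some $A_j$ contains $i$, and
  Lemma~\ref{l:faces}(i) gives $i\in X^-(p_\eps)$. Furthermore,
  $\ip{p_\eps}{v_{A_j}}$ is the same for all $j$, so
  by~\eqref{eq:value},
  \begin{equation*}
    \sum_{m=i}^n z(m)\,(-\eps)^mp_\eps(m)=0.
  \end{equation*}
  Dividing by $(-\eps)^i$ and letting $\eps\to 0$, we get $p(i)=0$.
  Thus $I\subseteq X^-(p_\eps)$ for every $\eps$ in the sequence, and
  $p$ vanishes on $I$.

  Only $2k$ elements of $[n]$ lie outside $I$. By
  Lemma~\ref{l:signs}(i), they belong alternately to $X^+(p)$ and
  $X^-(p)$, so $A=X^+(p)$ is an independent $k$-set of $C_n$. For
  small $\eps$, the polynomials $p_\eps$ and $p$ have the same signs
  at these $2k$ elements. Together with $I\subseteq X^-(p_\eps)$, this
  gives
  \begin{equation*}
    X^+(p_\eps)=A\qquad\text{and}\qquad X^-(p_\eps)=[n]\sm A.
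  \end{equation*}
  By Lemma~\ref{l:faces}(ii), $F(p_\eps)$ has no white vertex, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:emb}]
  Fix $\eps$ as in Lemma~\ref{l:mono}. By Corollary~\ref{c:vertices},
  Lemma~\ref{l:pull} applies to $P$ and gives a triangulation $\KK$
  satisfying (i). If $v_A$ and $-v_B$ are adjacent, they lie in a
  common facet $F(p)$. Then $A\subseteq X^+(p)$ and
  $B\subseteq X^-(p)$ by Lemma~\ref{l:faces}(i), which proves (ii). A
  maximal simplex has $d+1$ affinely independent vertices in one
  facet, so (iii) follows from Lemma~\ref{l:mono}.
\end{proof}

It remains to pass to the quotient and to find the chromatic number.
These steps follow~\cite[Lemma~3.2 and Theorem~1.1]{KS15}; we give
direct arguments for completeness.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Define a graph $G$ on $V(n,k)$ by joining $A$ to $B$ whenever $v_A$
  and $-v_B$ are adjacent in $\KK$. This relation is symmetric because
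  $\KK$ is, and $G$ is a spanning subgraph of $SG(n,k)$ by
  Theorem~\ref{t:emb}(ii).

  No simplex of $\KK$ contains antipodal points. Identifying antipodal
  points therefore turns $\KK$ into a generalised simplicial complex
  that triangulates $\proj d$, and by Theorem~\ref{t:emb}(i) its
  vertex set is $V(n,k)$. Each edge $AB$ of $G$ corresponds to exactly
  one antipodal pair of black--white edges, namely $[v_A,-v_B]$ and
  $[-v_A,v_B]$. So the images of the black--white edges form a copy of
  $G$. In each maximal simplex, these edges form a complete bipartite
  graph, whose parts are nonempty by Theorem~\ref{t:emb}(iii). Hence
  $G$ is a quadrangulation of $\proj d$.

  Every $A\in V(n,k)$ has $\min A\leq n-2(k-1)=d+2$, and colouring $A$
  by $\min A$ shows that $\chi(G)\leq d+2$. Suppose that
  $c:\,V(n,k)\to[d+1]$ is a proper colouring of $G$. Let
  $e_1,\dots,e_{d+1}$ be the standard basis of $\RR^{d+1}$. Set
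  $f(\pm v_A)=\pm e_{c(A)}$ and extend affinely over the simplices of
  $\KK$ to an odd map $f:\,\partial P\to\RR^{d+1}$. The Borsuk--Ulam
  theorem, applied to $(f_1-f_{d+1},\dots,f_d-f_{d+1})$, gives a point
  $y$ such that all coordinates of $f(y)$ have the same value
  $\lambda$.

  Take a maximal simplex containing $y$. If $v_A$ and $-v_B$ are among
  its vertices, then $c(A)\neq c(B)$. So nothing cancels in the convex
  combination that defines $f(y)$: we have $\lambda\neq 0$, and
  $f_{c(A)}(y)\geq 0\geq f_{c(B)}(y)$ for any such $A$ and $B$. Such
  sets exist by Theorem~\ref{t:emb}(iii), whence $\lambda=0$. This
  contradiction shows that $\chi(G)=d+2$.
\end{proof}


\section{Conclusion}
\label{sec:conclusion}

Lemma~\ref{l:mono} fails without the scaling. For $n=6$, $k=2$ and
$\eps=1$, the constant polynomial $p=1$ defines a facet containing the
three black vertices $v_A$ with $A\subseteq\Setx{2,4,6}$.

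The graph $G$ above may depend on the triangulation chosen for
$\partial P$, and we do not claim that it coincides with the graph
$QG(n,k)$ constructed in~\cite{KS17}. This leaves two questions. Do
the facets of $P$, for small $\eps$, have a simple combinatorial
description? And can the triangulation be chosen so that $G$ is
isomorphic to the edge-critical graph $XG(n,k)$ of~\cite{KS22}?


\begin{thebibliography}{99}

\bibitem{Bar78} I.~B\'ar\'any, A short proof of Kneser's conjecture,
  \emph{J.~Combin.\ Theory Ser.~A} 25 (1978), 325--326.

\bibitem{DRS10} J.~A.~De~Loera, J.~Rambau and F.~Santos,
  \emph{Triangulations: Structures for Algorithms and Applications},
  Springer, 2010.

\bibitem{KS15} T.~Kaiser and M.~Stehl\'{\i}k, Colouring
  quadrangulations of projective spaces, \emph{J.~Combin.\ Theory
    Ser.~B} 113 (2015), 1--17.

\bibitem{KS17} T.~Kaiser and M.~Stehl\'{\i}k, Schrijver graphs and
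  projective quadrangulations, in: \emph{A Journey Through Discrete
    Mathematics}, Springer, 2017, 505--526; arXiv:1604.01582.

\bibitem{KS22} T.~Kaiser and M.~Stehl\'{\i}k, Edge-critical subgraphs
  of Schrijver graphs II: The general case, arXiv:2007.09204.

\bibitem{Lov78} L.~Lov\'asz, Kneser's conjecture, chromatic number,
  and homotopy, \emph{J.~Combin.\ Theory Ser.~A} 25 (1978), 319--324.

\bibitem{Mat03} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam
    Theorem}, Springer, 2003.

\bibitem{Sch78} A.~Schrijver, Vertex-critical subgraphs of Kneser
  graphs, \emph{Nieuw Arch.\ Wisk.}~(3) 26 (1978), 454--461.

\bibitem{Sch11} C.~Schultz, The equivariant topology of stable Kneser
  graphs, arXiv:1003.5688.

\bibitem{Zie02} G.~M.~Ziegler, Generalized Kneser coloring theorems
  with combinatorial proofs, \emph{Invent.\ Math.} 147 (2002),
  671--691.

\end{thebibliography}

\end{document}
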